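\documentclass{amsart}
\usepackage{amssymb,fullpage,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}

\title{Cross-ratio degrees and clusters of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Silversmith showed that the dihedral coordinates of a triangulated $n$-gon define a map on $M_{0,n}$ of degree $2^I$, where $I$ counts internal triangles. This is the type $A$ case of a question about cluster configuration spaces. We find the degree for every cluster of every finite type. Outside type $E$ the answer is a closed formula. In type $E$ it is given by an explicit piecewise-linear recursion, which applies to the quiver of any dissected polygon, of finite type or not.
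\end{abstract}

\maketitle

\section{Introduction}
Let $Q$ be the valued quiver of a skew-symmetrizable matrix $B=(b_{ij})$, with an arrow $i\to j$ when $b_{ij}<0$. Attach a variable $y_v$ to each vertex, and put $K(Q)=\C(y_v:v\in Q)$. Mutation at $k$ inverts $y_k$, multiplies $y_j$ by $(1+y_k)^{|b_{kj}|}$ if $k\to j$, and divides $y_j$ by $(1+y_k^{-1})^{|b_{kj}|}$ if $j\to k$. Call $v$ \emph{accessible} if mutations at the other vertices can make it a source. If they turn $y_v$ into $y_v'$, set
\[G_v=1+y_v',\qquad u_v=1-1/G_v.\]
These functions do not depend on the mutations chosen (Lemma \ref{lem:Source}). When all vertices are accessible, let $d_Q$ be the degree of the map $\pi_Q:(y_v)\mapsto(u_v)$, that is,
\[d_Q=[K(Q):\C(G_v:v\in Q)].\]

Suppose $Q$ is the quiver of a cluster of finite type $D$. Then every vertex is accessible, since each cluster variable is a source in some seed, and the seeds containing it are the vertices of a facet of the generalized associahedron \cite{CFZ}. The field $K(Q)$ is the function field of the \emph{cluster configuration space} $\mathcal M_D$ of Arkani-Hamed, He and Lam, and the $u_v$ are the $u$-coordinates indexed by the cluster \cite[\S1.3, \S2.12]{AHL}. (Their arrows are opposite to ours.) In type $A_{n-3}$ we have $\mathcal M_D=M_{0,n}$, the cluster is a triangulation $T$ of an $n$-gon, and $u_v$ is a cross-ratio of the four sides meeting the diagonal $v$. Here Silversmith \cite[Thm.~1.1]{Sil} proved that $d_Q=2^{I(T)}$, where $I(T)$ counts the internal triangles of $T$, or equivalently the $3$-cycles of $Q$.

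The \emph{blocks} of $Q$ are its two-connected components, including single edges. A \emph{dissection} is a simply-laced quiver formed by the sides and some non-crossing diagonals of a polygon, with every face an oriented cycle. A \emph{flower} is a dissection made of a central $k$-cycle with triangles, called \emph{petals}, on some of its sides. Write $a_+=\max(a,0)$. We prove:

\begin{thm}\label{thm:main}
Let $Q$ be the quiver of a cluster of finite type. Then $d_Q$ is a product over the blocks of $Q$, with the following factors.
\begin{enumerate}[label=(\alph*)]
\item An edge contributes $1$ and a triangle contributes $2$, whatever their valuations.
\item A flower with a central $k$-cycle, $c$ petals, and $c'$ vertices lying on two petals contributes
\[c'\,2^{c-2}+\sum_{j=0}^c\binom cj(k-1-2j)_+.\]
\item In type $F_4$, a chordless $4$-cycle contributes $4$, and two triangles sharing an edge contribute $3$.
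\item Any other block is a dissection $L$, occurs only in type $E$, and contributes the number $d(L)$ of \eqref{eq:Rec} below.
\end{enumerate}
In types $A$, $B$, $C$ and $G_2$ only case \textup{(a)} occurs, and $\pi_Q$ is generically a Galois cover with group $(\Z/2)^I$, where $I$ is the number of $3$-cycles of $Q$.
\end{thm}

\subsection*{The recursion}
A \emph{piece} $L$ is a dissection with a chosen side, its \emph{root}. A single edge is also a piece, called \emph{trivial}. If $L$ is nontrivial, let $v_0,\dots,v_r$ be the vertices, in order, of the face containing the root $v_0v_r$. The part of $L$ beyond $v_{j-1}v_j$ is a piece $L_j$ rooted at that edge. We call $L_1,\dots,L_r$ the \emph{children} of $L$.

We assign to $L$ a number $d(L)$, a number $n_v(L)$ for each endpoint $v$ of the root, and a list $\Lambda(L)$ of vectors in $\mathbb Q^2$. In a list, vectors on a common ray may be merged into their sum or split again, and zero vectors are ignored. A trivial piece has $d=1$, $n_v=0$ and $\Lambda=\{(1,2)\}$.

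For nontrivial $L$, write $\Lambda(L_j)$ as $N_j$ vectors $(1,\mu)$, at most $N_j$ vectors $(-1,\nu)$, and some vertical vectors; the proof shows that this is possible. Add dummy vectors $(-1,0)$ until there are exactly $N_j$ of the second kind. Put $M=\prod_jN_j$, and let $\Lambda'(L)$ consist of:
\begin{enumerate}[label=(\roman*)]
\item $(1,\,r+2-\sum_j\mu_j)$, for each choice of one vector $(1,\mu_j)$ from every child;
\item $(-1,\,-\sum_j\nu_j)$, for each choice of one vector $(-1,\nu_j)$ from every child, not all dummies;
\item $-(M/N_j)\lambda$, for each $j$ and each vertical $\lambda\in\Lambda(L_j)$;
\item $(0,-M\alpha_j\beta_j)$ and $(0,M(1-\alpha_j)(1-\beta_j))$ for $0<j<r$, where $\alpha_j=n_{v_j}(L_j)/N_j$ and $\beta_j=n_{v_j}(L_{j+1})/N_{j+1}$;
\item $\bigl(0,\ \prod_jd(L_j)+M(r-1-\sum_jd(L_j)/N_j)\bigr)$.
\end{enumerate}
For $(\ell,m)\in\Lambda'(L)$ put
\begin{equation}\label{eq:PL}
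q=m_+-\ell,\qquad m'=3q_+-m,\qquad \ell'=m'_+-q.
\end{equation}
Let $\Lambda(L)$ be the list of the vectors $(\ell',m')$, let $\delta=\sum(\ell'_+-q_+)$, and set
\begin{equation}\label{eq:Rec}
d(L)=\delta+\prod_jd(L_j),\qquad n_{v_0}(L)=\delta+\frac{M\,n_{v_0}(L_1)}{N_1},\qquad n_{v_r}(L)=\delta+\frac{M\,n_{v_r}(L_r)}{N_r}.
\end{equation}

\begin{thm}\label{thm:Dissection}
Let $L$ be any dissection, not necessarily of finite type, with any root. Then all its vertices are accessible, and $d_L=d(L)$.
\end{thm}

\begin{ex}\label{ex:Small}
A triangle has $\Lambda'=\{(1,0),(0,1)\}$, so $\Lambda=\{(1,0),(1,2)\}$, $\delta=1$, $d=2$ and $n_v=1$. A $k$-cycle and an $l$-cycle sharing an edge have $d=2(k-2)(l-2)$. Up to symmetry, four dissections with at most six vertices are not flowers: two squares ($d=8$), a square followed by two triangles in a row ($d=5$), a fan of four triangles ($d=5$), and a zigzag of four triangles ($d=4$). With (a) and (b), these values cover type $E_6$.
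\end{ex}

\subsection*{Motivation}
The $u$-coordinates of \cite{AHL} generalize Brown's dihedral coordinates \cite{Brown}, and are the variables in which cluster string amplitudes are written. Those indexed by one cluster are local coordinates at a corner of the positive part of $\mathcal M_D$, and $d_Q$ measures their failure to be global coordinates. For the relation of such functions to $F$-polynomials of modules, and for Donaldson--Thomas $F$-polynomials, see \cite{AFPST,Weng}.

Other work on cross-ratio degrees treats Kapranov degrees \cite{BELL}, configurations in higher-dimensional projective spaces \cite{FNS}, and the largest degree for eight points \cite{Man}. We know of no earlier determination of $d_Q$ outside type $A$.

\subsection*{Idea of proof}
The strategy of cutting into smaller pieces comes from \cite{Sil}. Cutting $Q$ at a vertex multiplies degrees. Cutting along an arrow does not: each side of the arrow determines a curve, and the two curves must be intersected. We introduce a function for each face and each edge of a dissection, satisfying the simple equations of Lemma \ref{lem:Equations}. The list $\Lambda(L)$ records the ends of the curve of $L$ in these coordinates. The main point is Lemma \ref{lem:Key}, which uses the tame symbol to exclude cancellations that the recursion does not record.

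\subsection*{An open problem}
We do not have a closed formula for $d(L)$ for all dissections. Is there one that extends (b) and is visibly independent of the root?

\section{Basic Lemmas}
Consider a mutation sequence from $B$ to $B'$, with $F$-polynomials $F_i$ and with $C$-matrix $C$, whose columns are the $c$-vectors $\mathbf c_j$. We use three known facts.
\begin{enumerate}[label=(F\arabic*)]
\item The new variables are $y_j'=y^{\mathbf c_j}\prod_iF_i^{b'_{ij}}$ \cite[Prop.~3.13]{FZ4}.
\item Each $F_i$ has nonnegative coefficients and constant term $1$, and the nonzero entries of $\mathbf c_j$ have a common sign $\varepsilon_j$ \cite{GHKK}. Hence a further mutation at $k\neq j$ adds $(\varepsilon_kb'_{kj})_+\mathbf c_k$ to $\mathbf c_j$, and a nonnegative row $\mathbf a$ appended to $B$ mutates to $\mathbf aC$.
\item $C^{-1}$ is the $C$-matrix of the reversed sequence, started at $-B'$ \cite[Thm.~1.2]{NZ}.
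\end{enumerate}

\begin{lem}\label{lem:Source}
Suppose a mutation sequence avoiding $v$ makes $v$ a source. Then $\mathbf c_v=\mathbf e_v$ and $y_v'=y_vH$, where $H$ is a polynomial in the other variables with nonnegative coefficients and constant term $1$. Moreover $y_v'$ is independent of the sequence.
\end{lem}
\begin{proof}
Row $v$ of $-B'$ is nonnegative, and along the reversed sequence it mutates like an appended row. By (F2), at every step of that sequence $\varepsilon_kb_{vk}\ge0$, so $\varepsilon_kb_{kv}\le0$ and the $v$th $c$-vector does not change. Now (F3) gives $\mathbf c_v=\mathbf e_v$. The $F_i$ do not involve $y_v$, and $b'_{iv}\ge0$, so (F1) gives $H$.

If a second sequence yields $y_v''$, apply this to the sequences joining the two final seeds, in both directions. For positive real $y$ we get $y_v''\ge y_v'$ and $y_v'\ge y_v''$.
\end{proof}

Thus $G_v$ is a polynomial of the form $1+y_v+(\text{higher terms})$. In particular the $G_v$ are algebraically independent.

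\begin{lem}\label{lem:Delete}
Let $Q'\subseteq Q$ be a full subquiver receiving no arrows from the rest of $Q$. A vertex $v$ that is accessible in $Q'$ is accessible in $Q$, with the same $G_v$.
\end{lem}
\begin{proof}
For $j\notin Q'$ the row $(b_{ji})_{i\in Q'}$ is nonnegative. By (F2) and Lemma \ref{lem:Source}, mutations making $v$ a source of $Q'$ end with $b'_{jv}=b_{jv}\ge0$.
\end{proof}

We call the passage from $Q$ to such a $Q'$ a \emph{deletion}.

\begin{lem}\label{lem:Cut}
Let $Q$ be obtained by gluing $Q_1$ and $Q_2$ at one vertex $v$. If all vertices of $Q_1$ and $Q_2$ are accessible, then so are those of $Q$, and $d_Q=d_{Q_1}d_{Q_2}$.
\end{lem}
\begin{proof}
Write $G_v^{Q_i}=1+y_vH_i$. Make $v$ a source of $Q_2$ and delete $Q_2\setminus\{v\}$. This shows that for $w\in Q_1$, the function $G_w^Q$ is $G_w^{Q_1}$ with $y_vH_2$ in place of $y_v$. The same holds with $1,2$ exchanged. In the birational coordinates $G_v=1+y_vH_1H_2$ and $y_w$ $(w\neq v)$, the map $\pi_Q$ is therefore the fiber product of $\pi_{Q_1}$ and $\pi_{Q_2}$ over the $G_v$-line.
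\end{proof}

Next consider a flower with central arrows $i\to i+1$ $(i\in\Z/k)$ and petals $i+1\to s_i\to i$. We temporarily allow $k=2$, in which case the two central arrows cancel. Let $\sigma_i$ be the variable of $s_i$, with $\sigma_i=0$ if that petal is missing. Put
\[t=1-y_1\cdots y_k,\qquad h_i=y_i(1+\sigma_i),\qquad a_i=1+y_i+y_iy_{i-1}+\cdots\quad(k\text{ terms}).\]
The $a_i$ are the unique solution of the equations $a_i=t+y_ia_{i-1}$.

\begin{lem}\label{lem:Flower}
The central vertices are accessible, and $G_i=t+h_ia_{i-1}$. If $k\ge3$, then mutations and deletions avoiding $1,2,s_1$ turn the flower into one with a central triangle $1\to2\to s\to1$ and no petal other than possibly $s_1$, without changing $t$ or $h_2$.
\end{lem}
\begin{proof}
Let $k\geq3$ and let $v$ be central. Mutate at $v$, then at $s_{v-1}$ if it is present, and delete $s_{v-1}$ and $s_v$. The result is a flower with central length $k-1$, in which $v$ is the tip of a petal on $v-1\to v+1$. The variables that change become
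\[y_{v-1}'=\frac{y_{v-1}y_v}{1+y_v},\qquad y_{v+1}'=y_{v+1}(1+y_v),\qquad\sigma_{v-1}'=\frac{1+\sigma_{v-1}(1+y_v)}{y_v}.\]
So $t$ is unchanged, $h_{v+1}'=(1+y_v)h_{v+1}$, and $a_{v-1}'=a_v/(1+y_v)$. The other $h_i$ and $a_i$ are unchanged. Hence the claimed expression for $G_i$ is unchanged for $i\ne v$.

Repeat until only $1$ and $2$ are central; this does not change $h_2$. Mutating at $2$ and then $s_1$ (or not at all, if $s_1$ is missing) now makes $1$ a source. Thus
\[G_1=1+y_1(1+\sigma_1(1+y_2))=t+h_1a_2,\]
and cyclic symmetry gives the first claim. For the second, mutate instead at the petal $s_2$. This gives the required triangle, with variables $y_1\sigma_2/(1+\sigma_2)$, $h_2$ and $1/\sigma_2$.
\end{proof}

Put $p_i=(1+h_{i+1})/G_{i+1}$. The lemma gives
\begin{equation}\label{eq:Factors}
1-tp_i=\frac{h_{i+1}y_ia_{i-1}}{G_{i+1}},\qquad 1-\frac t{G_i}=\frac{h_ia_{i-1}}{G_i}.
\end{equation}
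The variables of the flower are recovered from $t$, the $p_i$ and the $G_i$ by
\begin{equation}\label{eq:Inverse}
a_i=\frac{G_{i+1}-t}{p_iG_{i+1}-1},\qquad y_i=\frac{a_i-t}{a_{i-1}},\qquad 1+\sigma_i=\frac{G_i-t}{a_i-t}.
\end{equation}

Let $L$ be a nontrivial piece cut off by a diagonal of a dissection, and let $L^\circ$ be its set of vertices not on the root. We \emph{collapse} $L$ to a triangle by first collapsing its nontrivial children to petals, and then applying Lemma \ref{lem:Flower}. Only vertices of $L^\circ$ are mutated or deleted, so the functions $G_v$ with $v\notin L^\circ$ are preserved. The new tip variable is a function of the variables of $L^\circ$, and the two root variables are multiplied by such functions. Hence collapses of pieces with no common face commute. The old field is purely transcendental over the new one, generated by the deleted variables.

For a face $f$, collapsing all pieces beyond its sides gives a flower. So every vertex of a dissection is accessible. Let $t_f$, and $p_e$ for each side $e$ of $f$, be the functions $t$ and $p_i$ of this flower.

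\begin{lem}\label{lem:Equations}
In a dissection, $p_e$ does not depend on the face containing $e$, and
\begin{align}
\prod_{e\subset f}(1-t_fp_e)&=(1-t_f)\prod_{v\in f}(1-t_f/G_v)&&\text{for a face }f,\label{eq:Face}\\
1-t_fp_e&=(1-t_f/G_v)(1-t_f/G_w)&&\text{for an outer side }e=vw\text{ of }f,\label{eq:Side}\\
(1-t_fp_e)(1-t_{f'}p_e)&=(1-p_e)(1-G_vp_e)(1-G_wp_e)&&\text{for a diagonal }e=vw=f\cap f'.\label{eq:Edge}
\end{align}
The quiver obtained by collapsing both sides of a diagonal $e=vw$ has field $\C(G_v,G_w,t_f,p_e)$.
\end{lem}
\begin{proof}
Equations \eqref{eq:Face} and \eqref{eq:Side} follow from \eqref{eq:Factors}, since a missing petal gives $h_i=y_i$ and $a_i=G_i$. Collapsing both sides of a diagonal gives two triangles on an arrow $1\to2$, with tip variables $\sigma,\sigma'$. By Lemma \ref{lem:Flower},
\begin{gather*}
t_f=1-y_1y_2\sigma,\qquad t_{f'}=1-y_1y_2\sigma',\qquad G_2=1+y_2+y_1y_2,\\
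G_1=1+y_1(1+\sigma)(1+\sigma')+y_1y_2\sigma\sigma',
\end{gather*}
and $p_e=(1+y_2)/G_2$ from either side. With $A=1+\sigma(1+y_2)$ and $A'=1+\sigma'(1+y_2)$, the five factors of \eqref{eq:Edge} are, in order,
\[y_1y_2A/G_2,\qquad y_1y_2A'/G_2,\qquad y_1y_2/G_2,\qquad -y_1AA'/G_2,\qquad -y_2.\]
This proves \eqref{eq:Edge}. From $G_1,G_2,t_f,p_e$ we recover $y_2,y_1,\sigma,t_{f'},\sigma'$ in turn.
\end{proof}

Before going on, we note that the type $A$ formula also extends to surfaces. This will not be used later. Let $T$ triangulate a compact oriented surface whose marked points all lie on the boundary. For an arc $e$, let $u_e$ be the dihedral coordinate of a lift of $e$ to the universal cover, viewed as a function of the Fock--Goncharov coordinates $y$ of $T$ \cite{FG}.

\begin{prop}
The map $(y_e)\mapsto(u_e)$ has degree $2^{I(T)}$.
\end{prop}
\begin{proof}
The arrows order the half-arcs at each marked point linearly. Let $h^+$ be the successor of $h$, put $A_h=1$ if $h$ comes first, and put $A_{h^+}=1+y_hA_h$. Let $e$ have halves $h,\bar h$. In the cover, mutating in order at the arcs preceding $h$ and $\bar h$ makes $e$ a source, so $G_e=1+y_eA_hA_{\bar h}$. A general fiber is thus in bijection with the nonzero solutions of the equations $(A_{h^+}-1)A_{\bar h}=G_e-1$, with $A_h=1$ for first half-arcs.

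Attach $A_h$ to the corner preceding $h$. Each equation then involves two corners of one triangle. In a triangle with a boundary side, the unknowns are determined one after another. An internal triangle gives a system $(X_i-1)X_{i+1}=\gamma_i$ $(i\in\Z/3)$ with general $\gamma_i$, which has two solutions.
\end{proof}

\section{Key lemma and proofs of Theorems \ref{thm:main} and \ref{thm:Dissection}}
Fix a rooted dissection, and let $\Omega$ be an algebraic closure of the field generated over $\C$ by its $G_v$. Below, $L$ is this piece or one of its descendants, and $G_L=(G_v)_{v\in L}$.

For nontrivial $L$, let $L^+$ be $L$ with a new triangle attached along the root, with tip variable $\sigma$. In $K(L^+)$, let $t$ be the function of the root face of $L$, let $x$ be that of the new triangle, and let $p$ be that of the root. Put $\psi=1-tp$ and $\phi=1-xp$. By \eqref{eq:Edge},
\begin{equation}\label{eq:Cross}
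\psi\phi=\rho(p):=(1-p)(1-G_{v_0}p)(1-G_{v_r}p).
\end{equation}
Our formulas treat a missing petal as one with variable $0$. So $G_L$ restricts on $\sigma=0$ to the corresponding functions of the quiver $L$. By the proof of Lemma \ref{lem:Equations}, $1-x$ vanishes to order one on $\sigma=0$, and $\phi$ does not vanish there. In particular, $x$ is transcendental over $\C(G_L)$.

For a trivial piece $L=vw$, put $K(L^+)=\C(G_v,G_w,x)$ and $\phi=1-xp=(1-x/G_v)(1-x/G_w)$.

In both cases $K(L^+)$ is the function field of a smooth projective curve over $\C(G_L)$. Let $C_L$ be its base change to $\Omega$, which we allow to be disconnected. A \emph{branch} over $x=\xi$ is a local parametrization by Puiseux series in $x-\xi$, or in $1/x$ if $\xi=\infty$. A point of ramification index $e$ carries $e$ branches. Orders and leading coefficients on a branch refer to this expansion.

\begin{lem}\label{lem:Product}
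For nontrivial $L$, the map $t:C_L\to\P^1$ is the normalized fiber product of the maps $x:C_{L_j}\to\P^1$. Writing $\phi_j$ for the function $\phi$ of $L_j$, we have
\begin{equation}\label{eq:Psi}
\psi=\frac{(1-t)\prod_{i=0}^r(1-t/G_{v_i})}{\phi_1\cdots\phi_r}.
\end{equation}
\end{lem}
\begin{proof}
For nontrivial $L_j$, collapsing the other side of its root embeds $K(L_j^+)$ in $K(L^+)$. This identifies the functions $x,p$ of $L_j$ with $t$ and $p_j:=p_{v_{j-1}v_j}$. So \eqref{eq:Psi} follows from \eqref{eq:Face} and \eqref{eq:Side}. By the last part of Lemma \ref{lem:Equations},
\[K(L_j^+)=\C(G_{v_{j-1}},G_{v_j},t)(Z_j),\]
where $Z_j$ consists of $p_j$ and the variables deleted in collapsing $L_j$. Thus $|Z_j|=|L_j^\circ|$. For trivial $L_j$ put $Z_j=\emptyset$.

The field generated by $t$, the $G_{v_i}$ and the $Z_j$ contains $p$, by \eqref{eq:Psi}. By \eqref{eq:Inverse} it contains the variables of the flower of the root face. It also contains the variables of each $L_j^\circ$, so it is $K(L^+)$. These $|L|+1$ generators are therefore algebraically independent. In these coordinates, the map to $(G_L,t)$ is the product of the corresponding maps for the $L_j$, relative to the parameters $t,G_{v_0},\dots,G_{v_r}$. The claim follows.
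\end{proof}

So a branch of $C_L$ over $t=\xi$ is a tuple of branches of the $C_{L_j}$ over $x=\xi$.

Let $\Bbbk=\Bbbk_L\subseteq\Omega$ be the algebraic closure of $\C(G_v:v\notin L^\circ)$, and let $\mathcal S=\{1,G_{v_0},G_{v_r}\}$. Recall the tame symbol at a point $P$ of a curve, which we need only up to sign:
\[(f,g)_P=\pm\bigl(f^{\ord_Pg}/g^{\ord_Pf}\bigr)(P).\]
It is multiplicative in each argument, and $(1-g,g)_P=\pm1$.

\begin{lem}\label{lem:Key}
Let $L$ be nontrivial, and let $(z,\chi)$ be either $(t,\psi)$ or $(x,\phi)$. Every $P\in C_L$ is of one of the following kinds for $(z,\chi)$.
\begin{itemize}
\item \emph{Ordinary:} $z(P)$ and $p(P)$ are finite and do not both lie in $\Bbbk$.
\item \emph{A special zero:} $z(P)=\xi\in\mathcal S$, and $\chi/(z-\xi)$ has a finite value outside $\Bbbk$ at $P$.
\item \emph{A free pole:} $z$ or $p$ has a pole at $P$, and $(z,\chi)_P\notin\Bbbk$.
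\item \emph{Flat:} $t(P)=1$ and $p$ has a pole at $P$.
\end{itemize}
If $\xi\in\mathcal S$ and $p(P)=1/\xi$, then $P$ is a special zero for exactly one of the two pairs, and for that pair $\ord_P(z-\xi)=\ord_P(1-\xi p)$.
\end{lem}

We first spell out what this says about a branch over $x=\xi\in\Bbbk\cup\{\infty\}$.
\begin{enumerate}[label=(\Alph*)]
\item If $\xi\ne0,\infty$, the leading coefficient of $\phi$ is outside $\Bbbk$. Either $\phi$ has order $0$, or it has order $1$ and $\xi\in\mathcal S$.
\item If $\xi=0$, either the leading coefficient of $\phi$ is outside $\Bbbk$, or $p$ has a finite value outside $\Bbbk$.
\item If $\xi=\infty$, either the leading coefficient of $\phi$ is outside $\Bbbk$, or $\phi\sim x^2/(G_{v_0}G_{v_r})$, as for a trivial piece.
\end{enumerate}
Indeed, up to sign, $(x,\phi)_P$ is a power of $\xi$ in case (A), and a nonzero power of the leading coefficient in cases (B) and (C). At a flat point, \eqref{eq:Cross} gives $\phi\sim G_{v_0}G_{v_r}p^2$ and $x\sim-G_{v_0}G_{v_r}p$.

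\begin{proof}[Proof of Lemma \ref{lem:Key}]
By induction, assume (A)--(C) for the nontrivial children.

\emph{Step 1: the pair $(t,\psi)$.} Let $\xi=t(P)$. If $\xi\notin\Bbbk\cup\{\infty\}$, then $P$ is ordinary when $\psi(P)$ is finite, and a free pole otherwise.

Suppose $\xi\in\Bbbk\cup\{\infty\}$. We have $\Bbbk\subseteq\Bbbk_{L_j}$, and every factor of \eqref{eq:Psi} except $\phi_j$ is an algebraic function of $t$ defined over $\Bbbk_{L_j}$. Hence:
\begin{itemize}
\item[$(*)$] If some $\phi_j$ has leading coefficient outside $\Bbbk_{L_j}$, then $\psi$ has leading coefficient outside $\Bbbk$.
\end{itemize}

Let $\xi\neq0,\infty$. Then $(*)$ applies unless all children are trivial. In that case $\psi=(1-t)/\prod_{0<i<r}(1-t/G_{v_i})$, and the same conclusion is clear. By (A), the order of $\psi$ is $0$ if $\xi\notin\mathcal S$, is $0$ or $1$ if $\xi\in\{G_{v_0},G_{v_r}\}$, and is an integer at most $1$ if $\xi=1$. So $P$ is ordinary, a special zero or flat, according as this order is $0$, $1$ or negative.

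Let $\xi=\infty$. By (C), either $(*)$ applies, or the leading coefficient of $\psi$ is $\pm\prod_{0<i<r}G_{v_i}\notin\Bbbk$. So $P$ is a free pole.

Let $\xi=0$. If $(*)$ applies, then $\psi(P)\ne1$, so $p=(1-\psi)/t$ has a pole, and $P$ is a free pole. Otherwise all $p_j(P)$ are finite by (B), and \eqref{eq:Psi} gives
\[p(P)=1+\sum_{i=0}^rG_{v_i}^{-1}-\sum_jp_j(P).\]
If some $L_j$ is nontrivial, then $p_j(P)$ is the only term outside $\Bbbk_{L_j}$. If none is, then $p(P)=1-\sum_{0<i<r}G_{v_i}^{-1}$. In both cases $p(P)\notin\Bbbk$, so $P$ is ordinary.

\emph{Step 2: the pair $(x,\phi)$.} Since $tp=1-\psi$ and $xp=1-\phi$, we have, up to sign,
\[(t,\psi)_P(p,\psi)_P=1,\qquad(p,\psi)_P(p,\phi)_P=(p,\rho(p))_P,\qquad(p,\phi)_P(x,\phi)_P=1.\]
If $p(P)\notin\Bbbk\cup\{\infty\}$, then $P$ is ordinary when $\phi(P)$ is finite, and a free pole otherwise. So suppose $p(P)\in\Bbbk\cup\{\infty\}$. Then $(p,\rho(p))_P\in\Bbbk$. Flatness does not depend on the pair, so three kinds of point for $(t,\psi)$ remain.

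Suppose $P$ is a free pole for $(t,\psi)$. Then $(p,\phi)_P$ and $(x,\phi)_P$ lie outside $\Bbbk$. This forces $p(P)\in\{0,\infty\}$ and $\phi(P)\ne1$. So $p$ or $x=(1-\phi)/p$ has a pole, and $P$ is a free pole for $(x,\phi)$.

For the other two kinds we use the identities
\begin{equation}\label{eq:Linear}
1-\xi p=\psi+p(t-\xi)=\phi+p(x-\xi).
\end{equation}
Suppose $P$ is a special zero for $(t,\psi)$, over $\xi$. Then $p(P)=1/\xi$. By \eqref{eq:Linear}, $\psi/(1-\xi p)$ has a finite value outside $\Bbbk$, and in particular a nonzero one. By \eqref{eq:Cross} the same is true of $\phi$. So $P$ is ordinary for $(x,\phi)$.

Suppose $P$ is ordinary for $(t,\psi)$, so that $t(P)\notin\Bbbk$. If $p(P)=0$, then \eqref{eq:Cross} gives $x(P)=1+G_{v_0}+G_{v_r}-t(P)$, so $P$ is ordinary for $(x,\phi)$. Otherwise $\psi(P)\notin\Bbbk$. If $\rho(p(P))\ne0$, then $\phi(P)$ is finite and outside $\Bbbk$, and $P$ is again ordinary. If $p(P)=1/\xi$ with $\xi\in\mathcal S$, then $\phi/(1-\xi p)$ has a finite value outside $\Bbbk$. By \eqref{eq:Linear} so does $\phi/(x-\xi)$, and $P$ is a special zero for $(x,\phi)$.

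These cases also prove the last assertion.
\end{proof}

\begin{lem}\label{lem:Degree}
For nontrivial $L$, the number of branches of $C_L$ over $x=1$ on which $\phi$ does not vanish is $d_L$.
\end{lem}
\begin{proof}
The divisor $\sigma=0$ defines a valuation of $K(L^+)$ with residue field $K(L)$ and uniformizer $1-x$. It accounts for $d_L$ such branches. Let $P$ be any point with $x(P)=1$ and $\phi(P)\ne0$. We must show that $P$ induces this valuation.

By Lemma \ref{lem:Key}, $p(P)$ is finite and outside $\Bbbk$. By \eqref{eq:Cross},
\[\xi:=t(P)=G_{v_0}+G_{v_r}-G_{v_0}G_{v_r}p(P)\notin\Bbbk.\]
Thus the root satisfies \eqref{eq:Side} at $P$, and \eqref{eq:Psi} gives
\begin{equation}\label{eq:One}
\frac{\phi_1\cdots\phi_r}{(1-t)\prod_{0<i<r}(1-t/G_{v_i})}=1\quad\text{at }P.
\end{equation}

We claim that $\xi$ is transcendental over $\C(G_{L_j})$ for each nontrivial child $L_j$. Suppose not, and compare leading coefficients in \eqref{eq:One}. If another child $L_i$ is nontrivial, then $\xi\in\Bbbk_{L_i}$. By (A), $\phi_i$ is the only factor with leading coefficient outside $\Bbbk_{L_i}$, a contradiction. If all other children are trivial, the left side of \eqref{eq:One} is an element of $K(L_j^+)$ times the nonempty product $\prod_{v_i\notin L_j}(1-t/G_{v_i})$. As $\xi\ne0$, its leading coefficient is transcendental over $\C(G_{L_j})$, again a contradiction.

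Consequently every nonzero element of $K(L_j^+)$, for nontrivial $L_j$, is a unit at $P$. Also $\xi\ne G_{v_i}$ for all $i$. This is known if $v_i$ lies on the root or on a nontrivial child, and otherwise it follows from \eqref{eq:One}.

Now apply \eqref{eq:Inverse} to the flower of the root face. On a side carrying a nontrivial child $L_j$, both $a_i$ and $a_i-t$ are nonzero elements of $K(L_j^+)$. On every other side, including the root, \eqref{eq:Side} gives $a_i=G_i$ and $\sigma_i=0$ at $P$. So the central variables of the flower are units at $P$, and $\sigma(P)=0$. Undoing the collapses, all $y_v$ with $v\in L$ are units at $P$. The $G_v$ are polynomials with algebraically independent values at $P$, so the values $y_v(P)$ are algebraically independent too. Hence the valuation is centered at the generic point of the divisor $\sigma=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dissection}]
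Call $P\in C_L$ an \emph{end} if one of $t,p,x$ has a pole there. For trivial $L$ the only end is $x=\infty$. We prove by induction that $\Lambda(L)$ lists the vectors $(-\ord_Px,-\ord_P\phi)$ at the ends, and that $n_v(L)$ and $d(L)$ count the branches over $x=G_v$ and $x=1$ on which $\phi$ does not vanish. With Lemma \ref{lem:Degree}, this proves the theorem. The trivial case is clear.

Let $L$ be nontrivial. By \eqref{eq:Cross} and \eqref{eq:Linear}, for either pair $(z,\chi)$, a special zero is not an end, and an ordinary point is an end exactly when $\chi$ vanishes there. So the ends are the zeros and poles of $z$ and $\chi$, other than the special zeros and the ordinary points over $z=0$.

By induction, $N_j$ is the degree of $x$ on $C_{L_j}$. The vectors $(1,\mu)$ correspond to its branches over $\infty$, and the vectors $(-1,\nu)$ to its branches over $0$, the dummies being those on which $p_j$ is finite. We read off the vectors $(-\ord_Pt,-\ord_P\psi)$ at the ends of $C_L$ from Lemma \ref{lem:Product}.
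\begin{itemize}
\item The branches over $t=\infty$ give (i). By Step 1 above, those over $t=0$ give (ii).
\item An end of $C_{L_j}$ with vertical vector lies over some $\xi\notin\Bbbk_{L_j}$, by (A). The other factors of \eqref{eq:Psi} have no zero or pole over $\xi$. This gives (iii).
\item Over $t=G_{v_j}$ with $0<j<r$, the function $\psi$ has order $1$ if neither $\phi_j$ nor $\phi_{j+1}$ vanishes, order $-1$ if both do, and order $0$ otherwise. This gives (iv).
\item Over $t=1$, the order of $\psi$ is $1-s$, where $s$ of the $\phi_j$ vanish. Summing $(s-1)_+$ over the $M$ branches, of which $\prod_jd(L_j)$ have $s=0$, gives (v).
\end{itemize}
The remaining zeros of $\psi$ are special, and there are no other poles. So we obtain $\Lambda'(L)$.

By Lemma \ref{lem:Key}, at an end neither $\psi$ nor $\phi$ takes the value $1$, and $\rho(p)$ does not vanish. Let $\ell,m$ be the pole orders of $t,\psi$ at an end. Then the pole orders of
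\[p=(1-\psi)/t,\qquad\phi=\rho(p)/\psi,\qquad x=(1-\phi)/p\]
are the numbers $q,m',\ell'$ of \eqref{eq:PL}. This identifies $\Lambda(L)$, and shows that $\delta=\deg x-\deg p$.

Finally let $\xi\in\mathcal S$, and let $\zeta$ be the number of branches over $t=\xi$ on which $\psi$ vanishes. By the last assertion of Lemma \ref{lem:Key}, $\phi$ vanishes on $\deg p-\zeta$ branches over $x=\xi$. So it is nonzero on $\delta+\zeta$ of them. For $\xi=1,G_{v_0},G_{v_r}$, equation \eqref{eq:Psi} shows that $\zeta$ is $\prod_jd(L_j)$, $Mn_{v_0}(L_1)/N_1$ and $Mn_{v_r}(L_r)/N_r$ respectively. This is \eqref{eq:Rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Full subquivers of $Q$ have finite type, so by Lemma \ref{lem:Cut} it suffices to treat each block.

\emph{The possible blocks.} In finite type every chordless cycle is oriented, and no mutation produces $|b_{ij}b_{ji}|\ge4$ \cite{FZ2,BGZ}. A two-connected graph admitting such an orientation is an edge, or is built from a cycle by repeatedly gluing a new cycle along one edge \cite[Thm.~1]{Speyer}. In the simply-laced case no arrow lies on three of these cycles. Otherwise, mutating at their other vertices one at a time, and discarding each, would leave a double arrow. So a simply-laced block is an edge or a dissection, and Theorem \ref{thm:Dissection} applies.

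In types $A$, $B$ and $C$, the description of seeds by triangulations and centrally symmetric triangulations \cite[\S12]{FZ2} shows that all blocks are edges or triangles. In type $D$ they are edges or flowers, by Vatne's list of the quivers of that type \cite{Vatne}. Type $G_2$ is an edge.

In type $F_4$ there are two vertices of each root length. No vertex is joined to two non-adjacent vertices of the other length, since these would span an affine subquiver. So a block with four vertices is either a $4$-cycle in which equal lengths are adjacent, or two triangles whose tips have different lengths.

\emph{Flowers.} In \eqref{eq:PL} we have
\begin{equation}\label{eq:Weight}
\ell'_+-q_+=(2\ell_+-m)_+-\ell.
\end{equation}
Indeed, both sides are linear between consecutive rays through $(0,-1)$, $(1,0)$, $(1,1)$, $(2,3)$, $(1,2)$, $(0,1)$, $(-1,0)$, and at these points both take the values $1,1,0,-1,-1,0,1$.

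If $c<k$, root the flower at a central side with no petal. By Example \ref{ex:Small}, $\Lambda'$ consists of $\binom cj$ copies of $(1,3-k+2j)$ for each $j$, of $c'$ copies of $(0,-2^{c-2})$, and of upward vectors. Then $d=2^c+\delta$ and \eqref{eq:Weight} give (b).

If $c=k$, write the flower as $L^+$, where $L$ has $k-1$ petals, and root it at an outer side of the last petal. Each $(\ell',m')\in\Lambda(L)$ gives the vector $(\ell',2\ell'_+-m')$ of $\Lambda'(L^+)$, and the other vectors of $\Lambda'(L^+)$ point upward. By \eqref{eq:Weight},
\[d(L^+)-d(L)=\sum_{\Lambda(L)}(m'_+-\ell')=\sum_{\Lambda'(L)}q=\sum_j\binom{k-1}j\bigl((3-k+2j)_+-1\bigr)+(k-2)2^{k-3}.\]
Using $a_+=(-a)_++a$, this equals $\sum_j\binom{k-1}j(k-3-2j)_++(k+2)2^{k-3}$. Adding
\[d(L)=(k-2)2^{k-3}+\sum_j\binom{k-1}j(k-1-2j)_+\]
and applying Pascal's rule gives (b) with $c=c'=k$.

\emph{Edges and triangles.} Write $Y_v=G_v-1$. An edge $1\to2$ has $Y_1=y_1$ and $Y_2=y_2G_1^{|b_{12}|}$, so its degree is $1$.

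In the remaining blocks, $1$ and $2$ have the same length, and so do $3$ and $4$ (if present). For adjacent $i\le2<j$, put $|b_{ij}|=\alpha$ and $|b_{ji}|=\beta$. After each $Y_v$ we list in brackets the mutations that make $v$ a source. For a triangle $1\to2\to3\to1$,
\[Y_2=y_2(1+y_1)\ \ [1],\qquad Y_3=y_3(1+y_2)^\alpha\ \ [2],\qquad Y_1=y_1\frac{y_2+G_3^\beta}{1+y_2}\ \ [2,3,2].\]
So its field is $\C(G_2,G_3,y_2)$, and $Y_1=(Y_2-y_2)(y_2+G_3^\beta)/(y_2(1+y_2))$ has degree $2$ in $y_2$.

If all blocks of $Q$ are edges or triangles, the proof of Lemma \ref{lem:Cut} exhibits $K(Q)$ as a compositum of $I$ quadratic extensions, of total degree $2^I$. This gives the Galois group.

\emph{The $4$-cycle of type $F_4$.} Take $1\to2\to3\to4\to1$. Rotating the labels if necessary, assume $(\alpha,\beta)=(1,2)$. Then
\begin{align*}
Y_1&=y_1\bigl((1+y_4+y_3y_4)^2+y_2y_3^2y_4^2\bigr)\ \ [3,4,2],&Y_2&=y_2\bigl(1+y_1(1+y_4)^2\bigr)\ \ [4,1],\\
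Y_3&=y_3\bigl(1+y_2+y_1y_2(1+y_4)\bigr)\ \ [1,2,4],&Y_4&=y_4\bigl(1+y_3(1+y_2)\bigr)\ \ [2,3].
\end{align*}
Put $w=1+y_4$ and $z=y_3y_4$. The formulas for $Y_2,Y_3,Y_4$ give
\[z=(w-1)(G_3w-G_4)/G_2,\qquad1+y_2=(G_4-w)/z,\qquad y_1=(Y_2-y_2)/(y_2w^2).\]
So the field is $\C(G_2,G_3,G_4,w)$, and
\[Y_1=\frac{(G_3w-G_3-G_4+1)\bigl(w^2+z(w+G_4)\bigr)}{w\,(G_4-w-z)}.\]
The numerator and denominator are coprime, of degrees $4$ and $3$ in $w$. So the degree is $4$.

\emph{The two triangles of type $F_4$.} Take $4\to2$, $2\to1\to4$ and $2\to3\to4$. The two choices of $(\alpha,\beta)$ give opposite quivers, after relabeling. Reversing all arrows and inverting the $y_v$ replaces each coordinate $u_\gamma$ on $\mathcal M_D$ by $u_{\tau^{-1}\gamma}$, where $\tau$ is the Auslander--Reiten translation. As $\tau$ permutes the equations of $\mathcal M_D$ \cite[\S2.11, \S3.1]{AHL}, the degree is unchanged. So assume $(\alpha,\beta)=(2,1)$. Then
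\begin{align*}
Y_1&=y_1(1+y_2)\ \ [2],&Y_2&=y_2(1+y_4+y_1y_4)\ \ [4,1],\\
Y_3&=y_3\bigl((1+y_2)^2+y_4y_2^2\bigr)\ \ [2,4],&Y_4&=y_4\bigl((1+y_1)^2+y_3G_1^2\bigr)\ \ [1,2,3].
\end{align*}
The first three formulas express $y_1,y_4,y_3$ rationally in $G_1,G_2,G_3,y_2$. The fourth becomes
\[Y_4=\frac{Y_2-y_2}{y_2}\left(\frac{G_1+y_2}{1+y_2}+\frac{Y_3G_1^2}{G_1+(G_1+G_2)y_2}\right).\]
As a function of $y_2$ this has exactly three poles, all simple. So the degree is $3$.
\end{proof}

\end{document}
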